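\documentclass[11pt]{article}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[margin=1.0in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{Claim}[theorem]{Claim}
\newtheorem{Lemma}[theorem]{Lemma}
\newtheorem{Proposition}[theorem]{Proposition}

\newcommand{\cA}{{\mathcal A}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}

\title{An elementary proof of logarithmic Fourier decay\\ for self conformal measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of a Theorem of Algom, Rodriguez Hertz, and Wang: If a smooth IFS on the line is Diophantine, or is not conjugate to a linear IFS, then all of its self conformal measures have logarithmic Fourier decay. The proof uses no transfer operators and no limit Theorems. It rests on the observation that changing one suitably placed letter of a long random word hardly affects the law of the word, yet shifts its log-derivative by a prescribed amount.
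\end{abstract}

\section{Introduction}

For a Borel probability measure $\nu$ on $\R$ and a frequency $q\in\R$, write
$$\cF_q(\nu):=\int \exp(2\pi i qx)\,d\nu(x).$$
We denote by $\mathcal L$ the class of measures with \textit{logarithmic Fourier decay}, meaning that $\cF_q(\nu)=O\left((\log|q|)^{-\alpha}\right)$ as $|q|\to\infty$ for some $\alpha>0$. Algom, Rodriguez Hertz, and Wang \cite{ARW22} showed that a self conformal measure can lie outside $\mathcal L$ only if the system that generates it is very special. The purpose of this paper is to prove their Theorem by elementary means.

The setting is as follows. An \textit{IFS} is a finite family $\Phi=\{f_a\}_{a\in\cA}$, $\cA=\{1,\dots,n\}$, of strict contractions of a compact interval $I$, whose fixed points $x_a$ are not all equal. Its \textit{attractor} is the non-empty compact set $K$ satisfying $K=\bigcup_a f_a(K)$. Each strictly positive probability vector $\mathbf p=(p_a)_{a\in\cA}$ determines a \textit{self conformal measure}, the unique probability measure on $K$ with
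$$\nu=\sum_{a\in\cA}p_a\cdot f_a\nu,$$
where $f_a\nu$ denotes the push-forward. A $C^1$ IFS is \textit{orientation preserving and uniformly contracting} when $0<f_a'<1$ on $I$ for all $a$. Put $\lambda_a:=\log |f_a'(x_a)|$. As in \cite{ARW22}, $\Phi$ is called \textit{Diophantine} when for some $l,C>0$
\begin{equation}\label{Eq Dio}
\inf_{y\in\R}\ \max_{a\in\cA}\ d(\lambda_a x+y,\ \Z)\geq \frac{C}{|x|^l}\qquad\text{whenever } |x| \text{ is sufficiently large.}
\end{equation}
A $C^2$ IFS is called \textit{linear} when the second derivatives of its maps vanish on its attractor. Two IFSs $\{f_a\}$ and $\{g_a\}$ are \textit{$C^r$ conjugate} when $g_a=h\circ f_a\circ h^{-1}$ for a single $C^r$ diffeomorphism $h$.

\begin{theorem}\cite[Theorem 1.1]{ARW22}\label{Main Theorem}
Fix $r\geq 2$ and an orientation preserving, uniformly contracting $C^r$ IFS $\Phi$. Suppose that some self conformal measure of $\Phi$ does not belong to $\mathcal L$. Then $\Phi$ is $C^r$ conjugate to an IFS that is linear and not Diophantine.
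\end{theorem}

The statement is exactly that of \cite{ARW22}, so arbitrary overlaps are allowed. Only the proof is new. Beyond calculus, it needs the variance of the binomial distribution and Dirichlet's approximation Theorem.

Let us compare it with the available arguments. The proof in \cite{ARW22} starts from a Dolgopyat type bound \cite{Dol} for twisted transfer operators. It then passes through a Berry-Esseen Theorem, an effective form of the Benoist-Quint local limit Theorem \cite{BQ}, and an effective form of the conditional local limit Theorem of \cite{ARW21}. When $\Phi$ is not conjugate to linear, polynomial decay was later obtained by Algom-Rodriguez Hertz-Wang \cite{ARW23}, and independently by Baker-Sahlsten \cite{BS}. Both papers rely on spectral gap estimates for overlapping systems, and we do not recover their stronger rate. For self-similar measures with a Diophantine pair of contraction ratios, logarithmic decay was proved by Li-Sahlsten \cite{LS} using renewal theory, and again by Baker-Khalil-Sahlsten \cite{BKS} using $L^2$-flattening. The latter paper also treats strongly separated conformal systems that have a spectral gap. Note that a linear IFS need not be conjugate to a self-similar one \cite{ABRS}. Recently, Lequen-Sahlsten \cite{LeS} found an elementary proof of polynomial decay for Patterson-Sullivan measures of dimension larger than $1/2$. Their method is different from ours, and needs a lower bound on the dimension.

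The proof has three steps, one in each of the following Sections. In Section \ref{Section cocycle} we define $C^1$ functions $F_a$ on $I$. Up to an additive constant, they are the log-derivatives of the maps $f_a$ in the coordinate that makes $f_1$ affine. In Section \ref{Section invariance} we study the law of $\log f_u'(z)$ for a random word $u$ of length $N$. By changing one letter of $u$ we see that every number $F_a(x)$, $x\in K$, is an almost period of this law, with an error that is polynomially small in $N$. Sums and differences of almost periods are almost periods. If $\Phi$ is Diophantine or not conjugate to linear, this produces a small non-zero almost period, and hence almost invariance under all shifts in $[0,1]$. In Section \ref{Section proof} we use this invariance, with $N$ of order $\log|q|$, to bound $\cF_q(\nu)$ by a Lebesgue average over frequencies. Such averages are small for every self conformal measure.

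Several ingredients are borrowed. The plan of linearizing and then averaging over scales comes from \cite{Li,LS,ARW21,ARW22}, and our arrangement of it is close to the strategy that \cite{BKS} trace back to Kaufman. Claim \ref{Claim Frostman} is due to Feng-Lau \cite[Proposition 2.2]{FL} in the self-similar case. Lemma \ref{Lemma osc} is a form of Hochman's Lemma \cite[Lemma 3.2]{Hochman}. The conjugacy $h$ of Section \ref{Section conjugacy} is the classical Koenigs coordinate, which is used for the same purpose in \cite[Claim 2.13]{ARW22}, following \cite{AGY}. Our two sources of small almost periods correspond to Dolgopyat's two criteria for rapid mixing \cite{Dol}, namely Diophantine periods and the temporal distance function. Finally, exchanging one pattern for another in a long word goes back to Kesten's ratio limit Theorem for self-avoiding walks \cite{Kesten}, and is in the spirit of coupling proofs of the renewal Theorem \cite{Lindvall}. What we add is Lemma \ref{Lemma swap}, which replaces the spectral theory, and Proposition \ref{Prop majorant}, which shows that almost invariance at a fixed time $N$ suffices. In particular, no limit law has to be identified, at a stopping time or otherwise.

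\section{The derivative cocycle and the associated conjugacy}\label{Section cocycle}

\subsection{Preliminaries}
From now on $\Phi$ is an orientation preserving, uniformly contracting $C^r$ IFS with $r\geq2$, and $\nu$ is the self conformal measure of a vector $\mathbf p$. The constants implied by $O(\cdot)$, $\ll$ and $\asymp$ depend only on $\Phi$ and $\mathbf p$, and $\|\cdot\|$ is the sup norm on $I$. Set
$$\rho_0:=\min_{a,x}f_a'(x),\qquad \rho:=\max_{a,x}f_a'(x),\qquad p_*:=\min_a p_a.$$
All three numbers lie in $(0,1)$. For a word $w=a_1\cdots a_m$ of length $|w|=m\geq0$, write $f_w=f_{a_1}\circ\dots\circ f_{a_m}$ and $p_w=p_{a_1}\cdots p_{a_m}$. The \textit{derivative cocycle} $c(w,x):=\log f_w'(x)$ satisfies
\begin{equation}\label{Eq cocycle}
c(vw,x)=c(v,f_w(x))+c(w,x).
\end{equation}
Expanding $c(w,x)$ letter by letter and differentiating gives $|\partial_x c(w,x)|\leq \max_a\|f_a''/f_a'\|\cdot\sum_{j\geq0}\rho^j$. So we have the usual bounded distortion estimates: For all words $w$ and all $x,y\in I$,
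\begin{equation}\label{Eq distortion}
|c(w,x)-c(w,y)|\ll|x-y|,\qquad f_w'(x)\asymp\|f_w'\|,\qquad \|f_w''\|\ll\rho^{|w|}.
\end{equation}
For $0<\sigma\leq1$, let $W_\sigma$ be the finite set of words $w$ such that $\|f_w'\|\leq\sigma$ and no proper prefix of $w$ has this property. Every infinite sequence of letters has exactly one prefix in $W_\sigma$. This and \eqref{Eq distortion} give
\begin{equation}\label{Eq cut}
\nu=\sum_{w\in W_\sigma}p_w\cdot f_w\nu,\qquad K=\bigcup_{w\in W_\sigma}f_w(K),\qquad f_w'\asymp\sigma\ \text{ for } w\in W_\sigma.
\end{equation}

\begin{Claim}\label{Claim Frostman}
There is $\kappa\in(0,1]$ such that $\nu(J)\ll|J|^\kappa$ for every interval $J$.
\end{Claim}
\begin{proof}
Pick $a,b$ with $x_a\neq x_b$, and $m$ so large that $f_a^m(I)$ and $f_b^m(I)$ are at a distance $\eta>0$ from each other. Let $Q(s):=\sup_{|J|\leq s}\nu(J)$. An interval $J$ of length less than $\eta$ misses one of these two sets, so at least one term of $\nu(J)=\sum_{|w|=m}p_w\,\nu(f_w^{-1}J)$ vanishes. Hence $Q(s)\leq(1-p_*^m)\,Q(\rho_0^{-m}s)$ for $s<\eta$. Iterating this inequality proves the Claim.
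\end{proof}

\subsection{A criterion for conjugacy to a linear IFS}\label{Section conjugacy}
For $x\in I$ and $a\in\cA$ define
$$\varphi(x):=\sum_{j\geq0}\left(c(1,f_1^j(x))-\lambda_1\right),\qquad F_a(x):=c(a,x)+\varphi(f_a(x))-\varphi(x)-\lambda_1.$$
The $j$-th term of the series and its derivative are $O(\rho^j)$. So $\varphi$ and $F_a$ are $C^1$ and, writing $1^L$ for the word consisting of $L$ ones,
\begin{equation}\label{Eq phi}
c(1^L,x)=L\lambda_1+\varphi(x)+O(\rho^L),\qquad F_1\equiv0,\qquad F_a(x_a)=\lambda_a-\lambda_1.
\end{equation}

\begin{Claim}\label{Claim conjugacy}
If $F_a'$ vanishes on $K$ for every $a\in\cA$, then $\Phi$ is $C^r$ conjugate to a linear IFS.
\end{Claim}
\begin{proof}
Let $h(x):=\int_{x_1}^xe^{\varphi}$, a $C^2$ diffeomorphism onto its image, and let $g_a:=h\circ f_a\circ h^{-1}$. By the chain rule $g_a'\circ h=\exp(F_a+\lambda_1)$. Hence $g_a''=0$ on $h(K)$, and $g_1(y)=e^{\lambda_1}y$.

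To see that $h$ is $C^r$, put $\ell(y):=c(1,h^{-1}(y))-\lambda_1$. Then $\ell(0)=0$ and $\varphi\circ h^{-1}(y)=\sum_{j\geq 0}\ell(e^{j\lambda_1}y)$. If $h$ is $C^s$ for some finite $s\in[1,r-1]$, then so is $\ell$, and this series converges in $C^s$. Thus $\varphi$ is $C^s$ and $h$ is $C^{s+1}$. By induction $h$ is $C^r$. (If $\Phi$ is analytic then so is $h$, since the series defining $\varphi$ converges uniformly on a complex neighbourhood of $I$.)

The maps $g_a$ might fail to be contractions on all of $h(I)$. We correct this with the standard device of an adapted metric. Since $g_w'\ll\rho^{|w|}$, we can choose $m$ and then $\tau\geq1$ such that $\sum_{|w|=m}(g_w')^\tau<1$ on $h(I)$. Let $\tilde h$ be a primitive of $\big(\sum_{0\leq|w|<m}(g_w')^\tau\big)^{1/\tau}$. It is a $C^r$ diffeomorphism with $\tilde h''=0$ on $h(K)$, and
$$\big((\tilde h\circ g_a)'\big)^\tau=\sum_{0\leq |w|<m}(g_{wa}')^\tau\leq(\tilde h')^\tau-1+\sum_{|w|=m}(g_w')^\tau<(\tilde h')^\tau.$$
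So the maps $\tilde h\circ g_a\circ\tilde h^{-1}$ are strict contractions, and they form a linear IFS.
\end{proof}

\section{An effective almost invariance Theorem for the derivative cocycle}\label{Section invariance}
Let $u\in\cA^N$ be a random word whose letters are independent and have law $\mathbf p$. We measure how far $t\in\R$ is from being a period of the law of $c(u,z)$ by
$$D_N(t):=\sup_{z,\,G}\ \big|\,\E\, G(c(u,z)+t)-\E\, G(c(u,z))\,\big|,$$
where the supremum is over all $z\in I$ and all $1$-Lipschitz functions $G:\R\to[0,1]$. This class of functions is invariant under translations, so
\begin{equation}\label{Eq subadditive}
D_N(s+t)\leq D_N(s)+D_N(t),\qquad D_N(-t)=D_N(t)\leq\min\{1,|t|\}.
\end{equation}

\begin{theorem}\label{Theorem invariance}
Suppose $\Phi$ is Diophantine, or is not $C^r$ conjugate to a linear IFS. Then there is $\delta>0$ such that $D_N(t)\ll N^{-\delta}$ for all $N\geq1$ and $t\in[0,1]$.
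\end{theorem}

\subsection{Changing one letter}
The following Lemma is the main step of the paper. It needs neither hypothesis of Theorem \ref{Theorem invariance}.

\begin{Lemma}\label{Lemma swap}
There is $\gamma>0$ such that $D_N(F_a(x))\ll N^{-\gamma}$ for all $N\geq 1$, $a\in\cA$ and $x\in K$.
\end{Lemma}
\begin{proof}
We may assume $N$ is large. Let $L:=\lfloor\log N/(4\log(1/p_*))\rfloor$, and choose $w\in\cA^L$ with $x\in f_w(I)$. Cut $u$ into $k:=\lfloor N/(2L+1)\rfloor$ consecutive blocks of length $2L+1$ and a remainder. Select one block uniformly at random, independently of $u$, and let $u'$ and $u''$ be the parts of $u$ before and after it. For $b\in\cA$, overwrite the selected block with $1^Lbw$ to get
$$u^{(b)}:=u'\,1^L\,b\,w\,u''.$$

First, $u^{(b)}$ has almost the same law as $u$. Indeed, put $v=1^Lbw$, and let $Z(\omega)$ be the number of blocks of $\omega\in\cA^N$ that equal $v$. Summing over the position of the selected block,
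$$\mathbb P(u^{(b)}=\omega)=\frac{Z(\omega)}{kp_v}\cdot p_\omega.$$
The variable $Z(u)$ is binomial, with mean $kp_v$ and variance at most $kp_v$. Also, $k\gg N/\log N$ and $p_v\gg N^{-1/2}$. So for every function $\Gamma:\cA^N\to[0,1]$,
\begin{equation}\label{Eq same law}
\big|\E\,\Gamma(u^{(b)})-\E\,\Gamma(u)\big|\leq\E\left|\frac{Z(u)}{kp_v}-1\right|\leq\frac{1}{\sqrt{kp_v}}\ll N^{-1/5}.
\end{equation}

Secondly, the effect of the letter $b$ on the cocycle hardly depends on $u'$ and $u''$. Fix $z\in I$ and let $y:=f_{wu''}(z)$. Then $y=x+O(\rho^L)$ and $f_{1^Lb}(y)=x_1+O(\rho^L)$. By \eqref{Eq cocycle}, \eqref{Eq distortion} and \eqref{Eq phi},
\begin{align*}
c(u^{(b)},z)&=c(u',f_{1^Lb}(y))+c(1^L,f_b(y))+c(b,y)+c(wu'',z)\\
&=c(u',x_1)+L\lambda_1+\varphi(f_b(x))+c(b,x)+c(wu'',z)+O(\rho^L).
\end{align*}
Subtracting the case $b=1$ from the case $b=a$, and recalling that $F_1\equiv0$, we get
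\begin{equation}\label{Eq shift}
c(u^{(a)},z)=c(u^{(1)},z)+F_a(x)+O(\rho^L).
\end{equation}

Now let $G:\R\to[0,1]$ be $1$-Lipschitz. By \eqref{Eq same law}, then \eqref{Eq shift}, and then \eqref{Eq same law} again, consecutive entries of the list
$$\E\, G\big(c(u,z)+F_a(x)\big),\quad \E\, G\big(c(u^{(1)},z)+F_a(x)\big),\quad \E\, G\big(c(u^{(a)},z)\big),\quad \E\, G\big(c(u,z)\big)$$
differ by $O(N^{-1/5}+\rho^L)$. By the choice of $L$, this is $O(N^{-\gamma})$ for some $\gamma=\gamma(\rho,p_*)>0$.
\end{proof}

To deduce Theorem \ref{Theorem invariance}, it suffices to find $B\geq1$ such that for every small $\epsilon>0$ there is a real number $\Delta$ with
\begin{equation}\label{Eq small period}
\epsilon^B\ll|\Delta|\ll\epsilon\qquad\text{and}\qquad D_N(\Delta)\ll\epsilon^{-B}N^{-\gamma}\ \text{ for all } N.
\end{equation}
Indeed, every $t\in[0,1]$ is within $|\Delta|$ of an integer multiple $j\Delta$ with $|j|\leq1/|\Delta|$. So by \eqref{Eq subadditive},
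$$D_N(t)\leq|\Delta|+\frac{D_N(\Delta)}{|\Delta|}\ll\epsilon+\epsilon^{-2B}N^{-\gamma}.$$
The Theorem follows upon taking $\delta:=\gamma/(2B+1)$ and $\epsilon=N^{-\delta}$. We now verify \eqref{Eq small period} under each of its two hypotheses.

\subsection{Proof of Theorem \ref{Theorem invariance} in the Diophantine case}
Let $t_a:=\lambda_a-\lambda_1=F_a(x_a)$. Since $x_a\in K$, Lemma \ref{Lemma swap} gives $D_N(t_a)\ll N^{-\gamma}$. Taking $y=-\lambda_1x$ in \eqref{Eq Dio}, we find $x_*>0$ such that
\begin{equation}\label{Eq Dio 2}
\max_{a}d(xt_a,\Z)\geq Cx^{-l}\qquad\text{for all }x\geq x_*.
\end{equation}
In particular $t_b\neq0$ for some $b$, and we can fix $\theta\geq x_*$ with $\theta t_b\in\Z$. By Dirichlet's Theorem (the pigeonhole principle in $\R^n/\Z^n$), there is an integer $1\leq j\leq\lceil1/\epsilon\rceil^n$ such that $d(j\theta t_a,\Z)\leq\epsilon$ for every $a$. Applying \eqref{Eq Dio 2} with $x=j\theta$, we obtain a letter $a$ and an integer $j'$ with
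$$\epsilon^{nl}\ll|j\theta t_a-j'|\leq\epsilon.$$
Put
$$\Delta:=t_b\cdot(j\theta t_a-j')=(j\theta t_b)\cdot t_a-j'\cdot t_b.$$
Both $j\theta t_b$ and $j'$ are integers of size $O(\epsilon^{-n})$, so $D_N(\Delta)\ll\epsilon^{-n}N^{-\gamma}$ by \eqref{Eq subadditive}. Thus \eqref{Eq small period} holds with $B=n\cdot\max\{1,l\}$. \hfill$\Box$

\subsection{Proof of Theorem \ref{Theorem invariance} when $\Phi$ is not conjugate to linear}
By Claim \ref{Claim conjugacy} there are $a\in\cA$ and $x\in K$ with $F_a'(x)\neq0$. Fix distinct points $y,y'\in K$. Given $\epsilon$, choose $w\in W_\epsilon$ with $x\in f_w(K)$, and put
$$\Delta:=F_a(f_w(y))-F_a(f_w(y')).$$
If $\epsilon$ is small then $|F_a'|\asymp1$ on $f_w(I)$, by continuity. So $|\Delta|\asymp\epsilon$ by \eqref{Eq cut} and the mean value Theorem. Since $f_w(y),f_w(y')\in K$, Lemma \ref{Lemma swap} and \eqref{Eq subadditive} give $D_N(\Delta)\ll N^{-\gamma}$. Thus \eqref{Eq small period} holds with $B=1$. \hfill$\Box$

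\section{Proof of Theorem \ref{Main Theorem}}\label{Section proof}

\subsection{A Lipschitz majorant for Fourier modes}
We begin with the standard estimate for the average of a Fourier transform.

\begin{Lemma} (Oscillatory integral)\label{Lemma osc}
For every word $w$ and every $s\in\R$,
$$\int_s^{s+1}|\cF_{e^t}(f_w\nu)|\,dt\ll\big(e^s\|f_w'\|\big)^{-\kappa/4}.$$
\end{Lemma}
\begin{proof}
We may assume that $T:=e^s\|f_w'\|\geq1$. By Cauchy-Schwarz and the substitution $\xi=e^{t-s}$, the square of the left hand side is at most
$$\iint\int_1^e\exp\big(2\pi i\xi e^s(f_w(x)-f_w(y))\big)\,d\xi\,d\nu(x)\,d\nu(y)\ll\iint\min\left\{1,\frac{1}{T|x-y|}\right\}d\nu(x)\,d\nu(y),$$
where we used \eqref{Eq distortion}. The pairs with $|x-y|\leq T^{-1/2}$ contribute $O(T^{-\kappa/2})$ by Claim \ref{Claim Frostman}. The other pairs contribute at most $T^{-1/2}$.
\end{proof}

The function $t\mapsto|\cF_{e^t}(f_w\nu)|$ may oscillate too quickly for Theorem \ref{Theorem invariance} to be applied to it directly. However, it lies below a Lipschitz function whose averages are still small.

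\begin{Proposition}\label{Prop majorant}
Let $M$ be sufficiently large in terms of $\Phi$. For every word $v$ there is an $M^2$-Lipschitz function $G:\R\to[0,1]$ such that $|\cF_{e^t}(f_v\nu)|\leq G(t)$ for all $t$, and
$$\int_s^{s+1}G(t)\,dt\ll M^{-\kappa/4}\qquad\text{for all } s \text{ with } e^s\|f_v'\|\geq M.$$
\end{Proposition}
\begin{proof}
Write $\psi(t):=|\cF_{e^t}(f_v\nu)|$, and define
$$G(t):=\sup_{t'\in\R}\big(\psi(t')-M^2|t-t'|\big).$$
Then $G$ is $M^2$-Lipschitz and $\psi\leq G\leq1$. Since $0\leq\psi\leq1$, the supremum may be restricted to $|t'-t|\leq1$.

Given $s$ as in the statement, let $\sigma:=M/(e^s\|f_v'\|)\leq 1$ and
$$H(t):=\sum_{w\in W_\sigma}p_w\,|\cF_{e^t}(f_{vw}\nu)|.$$
By \eqref{Eq cut} and \eqref{Eq distortion} we have $\psi\leq H$, and $e^s\|f_{vw}'\|\asymp M$ for all $w\in W_\sigma$. So Lemma \ref{Lemma osc} gives $\int_s^{s+1}H\ll M^{-\kappa/4}$. It remains to check that $G\leq H$ on $[s,s+1]$.

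If a probability measure $\mu$ is supported on an interval $J$, then $q\mapsto|\cF_q(\mu)|$ is $2\pi|J|$-Lipschitz, as one sees by translating $J$ so that it contains $0$. Each $f_{vw}\nu$ above is supported on an interval of length $O(Me^{-s})$. Hence on $[s-1,s+2]$ the function $H$ has Lipschitz constant $O(M)$, which is at most $M^2$ for large $M$. So for $t\in[s,s+1]$ and $|t'-t|\leq1$,
$$\psi(t')-M^2|t-t'|\leq H(t')-M^2|t-t'|\leq H(t).$$
Therefore $G(t)\leq H(t)$.
\end{proof}

\subsection{Conclusion of the proof}
Assume that $\Phi$ is Diophantine or is not $C^r$ conjugate to a linear IFS, and let $\delta$ be as in Theorem \ref{Theorem invariance}. We show that $\nu\in\mathcal L$. As $|\cF_{-q}(\nu)|=|\cF_q(\nu)|$, we may take $q$ large and positive.

\medskip
\noindent\textbf{Choice of parameters:} Let
$$N:=\left\lfloor\frac{\log q}{4\log(1/\rho_0)}\right\rfloor,\qquad M:=N^{\delta/3},\qquad \sigma:=q^{-1/2},$$
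and let $u\in\cA^N$ be the random word from Section \ref{Section invariance}. Since $\nu=\sum_{v\in W_\sigma}\sum_{\omega\in\cA^N}p_vp_\omega\cdot f_\omega f_v\nu$,
\begin{equation}\label{Eq decomposition}
|\cF_q(\nu)|\leq\max_{v\in W_\sigma}\ \E\,|\cF_q(f_uf_v\nu)|.
\end{equation}
Fix $v\in W_\sigma$ and $z\in f_v(I)$, and put $X:=\log q+c(u,z)$. Let $G$ be the function that Proposition \ref{Prop majorant} assigns to $M$ and $v$.

\medskip
\noindent\textbf{Linearization:} The interval $f_v(I)$ has length $O(q^{-1/2})$, and $\|f_u''\|\ll\rho^N$ by \eqref{Eq distortion}. So Taylor's formula gives $qf_u(x)=qf_u(z)+e^X(x-z)+O(\rho^N)$ for $x\in f_v(I)$. Hence
$$|\cF_q(f_uf_v\nu)|\leq|\cF_{e^X}(f_v\nu)|+O(\rho^N)\leq G(X)+O(\rho^N).$$

\noindent\textbf{Almost invariance:} Apply Theorem \ref{Theorem invariance} with the test function $M^{-2}G(\log q+\,\cdot\,)$, and integrate over $t\in[0,1]$. This gives
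$$\E\,G(X)=\E\int_0^1G(X+t)\,dt+O(M^2N^{-\delta}).$$

\noindent\textbf{Oscillatory integral:} For every value of $u$ we have $e^X\|f_v'\|\gg q\cdot\rho_0^N\cdot q^{-1/2}\geq q^{1/4}$. So $e^X\|f_v'\|\geq M$ once $q$ is large, and Proposition \ref{Prop majorant} gives
$$\int_0^1G(X+t)\,dt\ll M^{-\kappa/4}.$$

These three estimates are uniform in $v$. Inserting them into \eqref{Eq decomposition},
$$|\cF_q(\nu)|\ll\rho^N+N^{-\delta/3}+N^{-\kappa\delta/12}\ll(\log q)^{-\kappa\delta/12}.$$
Thus $\nu\in\mathcal L$.

It follows that if some self conformal measure of $\Phi$ is not in $\mathcal L$, then $\Phi$ is not Diophantine and is $C^r$ conjugate to a linear IFS $\Psi$. A conjugacy preserves the derivatives at the fixed points, and hence the numbers $\lambda_a$ in \eqref{Eq Dio}. So $\Psi$ is not Diophantine either. This proves Theorem \ref{Main Theorem}. \hfill$\Box$

\end{document}
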